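\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
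\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm U}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Big and higher theta lifts to $p$-adic $G_2$]{Local A-packets of $p$-adic $G_2$ via big and higher theta lifts from $\PU_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the big theta lift to $G_2$, and its derived functors, of every irreducible representation of $p$-adic $\PU_3$. The answer is given in terms of L-parameters and characters of component groups, in every residue characteristic. It follows that the cosocle of the derived theta lift carries each local A-packet of $\PU_3$ onto the corresponding A-packet of $G_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split adjoint group over a finite extension $F$ of $\mathbb Q_p$, and put $WD_F=W_F\times\SL_2(\C)$. Arthur's conjectures \cite{Art89} attach to an A-parameter
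\[
\Psi:WD_F\times\SL_2(\C)\to{}^LG
\]
a packet of representations indexed by the irreducible representations of a component group $S_\Psi$. If the parameter comes from a smaller group through an embedding $\iota$ of L-groups, one looks for a construction that produces the packet of $G$ from the packet of that group. The members should be matched by the map that $\iota$ induces on component groups.

From now on $G$ is the split group of type $G_2$. Let $K/F$ be a quadratic field extension, with quadratic character $\omega$ and nontrivial automorphism $c$. There is an embedding
\[
\iota:{}^L\PU_3=\SL_3(\C)\rtimes\Z/2\Z\hookrightarrow G_2(\C).
\]
The construction is provided by the minimal representation $\Pi$ of the quasi-split group of type $E_6$, restricted to $G\times\PU_3$. Baki\'c and Savin \cite{BS} proved Howe duality for this correspondence and found the small theta lifts of nontempered representations.

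Alonso, He, Ray and Roset \cite{AHRR} studied the lifts $\pi^\pm$ of the Howe--Piatetski-Shapiro packet $\{\sigma^+,\sigma^-\}$ attached to a character $\chi_0$ of $K^\times$ with $\chi_0|_{F^\times}=\omega$. Their main theorem identifies $\pi^+$ as a Langlands quotient. It also states that $\pi^-$ is irreducible and tempered if $\chi_0^2\ne1$, and zero otherwise. These representations are the local input to the multiplicity formula of \cite{BHLS}. In a different direction, Gan and Savin \cite{GS23b} constructed the local Langlands correspondence for $G$. Takanashi \cite{Tak26a,Tak26b} constructed all local A-packets of $G$ and proved their endoscopic character identities, assuming the twisted weighted fundamental lemma. His nontempered packets are defined through Aubert duality.

We determine the lift of every irreducible representation of $\PU_3$, without passing to a semisimple quotient and in all homological degrees. Following the point of view of \cite{APS17}, for a representation $\sigma$ of finite length put
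\[
\Theta_i(\sigma)=H_i(\PU_3,\Pi\otimes\sigma^\vee).
\]
This is a smooth representation of $G$ whose linear dual is $\mathrm{Ext}^i_{\PU_3}(\Pi,\sigma)$. Let $\theta_i(\sigma)$ be its cosocle. For irreducible $\sigma$, the usual big and small theta lifts are $\Theta_0(\sigma)$ and $\theta_0(\sigma)$.

Write $\sigma(\phi,\eta)$ and $\pi(\varphi,\rho)$ for the representations of $\PU_3$ and $G$ with given L-parameter and character of the component group. Write $S_n$ for the $n$-dimensional irreducible representation of $\SL_2(\C)$. A character $\chi$ of $K^\times$ defines a principal series $I(\chi)$ of $\PU_3$. It also defines a representation $I_G(\chi)$ of $G$, obtained by inducing the automorphic induction of $\chi$ from the three-step parabolic subgroup. Our main result is as follows.

\begin{theorem}\label{main}
Let $\sigma=\sigma(\phi,\eta)$ be an irreducible representation of $\PU_3$, and let $M$ be the three-dimensional representation $\phi|_{WD_K}$.
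\begin{enumerate}
\item We have
\[
\theta_0(\sigma)\simeq\bigoplus_{\rho\in\mathrm{Irr}(S_{\iota\phi}),\ \rho\circ\iota=\eta}\pi(\iota\phi,\rho).
\]
This is zero exactly when $M=\one\oplus M_2$ and $\eta(1\oplus-1_{M_2})=-1$.
\item If $\sigma$ is tempered, then $\Theta_0(\sigma)$ is semisimple, so it equals $\theta_0(\sigma)$.
\item Let $\sigma$ be nontempered, with standard module $I(\chi)$. If $I(\chi)$ is irreducible, then $\Theta_0(\sigma)\simeq I_G(\chi)$. Otherwise $\Theta_0(\sigma)$ is the quotient of $I_G(\chi)$ by its irreducible generic subrepresentation. This quotient has length three for $\sigma=\one$, and is irreducible in the other cases.
\item We have $\Theta_i(\sigma)=0$ for $i>0$, with one exception. The representation $\Theta_1(\one)$ is the supercuspidal member of the L-packet whose seven-dimensional parameter is $S_3\oplus\omega S_3\oplus\omega$.
\end{enumerate}
\end{theorem}

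The exception in (4) is exactly what is needed for the formula in (1) to extend to A-packets. These packets are recalled in Section~\ref{ss:A}.

\begin{corollary}\label{corA}
For every A-parameter $\Psi$ of $\PU_3$ and every character $\eta$ of $S_\Psi$,
\[
\bigoplus_{i\ge0}\theta_i(\sigma(\Psi,\eta))\simeq\bigoplus_{\rho\circ\iota=\eta}\pi(\iota\Psi,\rho).
\]
\end{corollary}

The theorem of \cite{AHRR} is recovered from the Howe--Piatetski-Shapiro parameters, and we obtain more in that case. Let $\chi_0^2\ne1$ and $r=\Ind_{W_K}^{W_F}\chi_0$. Then both big theta lifts are irreducible, and $\pi^-$ is the nongeneric supercuspidal representation with parameter $r\otimes S_2\oplus\Ad r$. In particular, the packet depends only on $r$, even when $r$ is induced from three different fields. It coincides with the packet of \cite{Tak26b}.

The proof of (1) compares periods on the two sides, a method developed in \cite{GS23a,BS}. It has three parts.
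\begin{itemize}
\item We refine the Fourier--Jacobi criterion of \cite{AHRR} by means of the Gan--Gross--Prasad theorem for $\U_3\times\U_2$. Non-vanishing then reduces to finding a representation of $\PGL_2$ with prescribed root numbers. The key step is a positivity argument on the quaternion division algebra.
\item Vanishing is detected on toric periods, as in \cite{AHRR}. We deduce it from the conservation relation for classical theta lifts.
\item A globalization in the spirit of \cite{PSP08,GS23b} gives the L-parameter of the lift. Its character is found by transferring Fourier--Jacobi models from $G$ to $\Sp_6$.
\end{itemize}
For (2)--(4) we combine (1) with the Jacquet module of $\Pi$ and with the homology of the maximal tori of $\PU_3$. Like \cite{GS23b}, the proof uses the endoscopic classification for classical groups, and it inherits the hypotheses of \cite{Art13}. It does not use \cite{Tak26a,Tak26b}. We do not treat archimedean fields.

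The paper is organised as follows. Section~\ref{s:L} recalls the L-packets of the two groups, and Section~\ref{s:theta} recalls the correspondence. In Section~\ref{s:main} we prove Theorem~\ref{main} and Corollary~\ref{corA}, granting the three steps above. These are carried out, independently of Section~\ref{s:main}, in Sections~\ref{s:nonvan}, \ref{s:van} and \ref{s:param}.

\section{L-packets for $\PU_3$ and $G_2$}\label{s:L}

In Sections~\ref{ss:PU} and \ref{ss:G} we list the properties of the two Langlands correspondences that we use. In Section~\ref{ss:S} we compare component groups.

Fix a nontrivial additive character $\psi$ of $F$. We write $\epsilon(X)$ for the root number of a symplectic representation $X$ of $WD_F$. If an involution $s$ acts on a space $X$, then $X^s$ denotes its $(-1)$-eigenspace.

\subsection{The group $\PU_3$}\label{ss:PU}
Let $V$ be a three-dimensional Hermitian space over $K$, so that $\PU_3=\U(V)/K^1$. An L-parameter $\phi$ of $\PU_3$ amounts to a conjugate-orthogonal representation $M$ of $WD_K$ of dimension three and trivial determinant \cite[Theorem 8.1]{GGP12}. Let $Z_\phi$ be its centralizer in $\SL_3(\C)$, and let $S_\phi=\pi_0(Z_\phi)$. The component group for $\U(V)$ is $S_\phi\times\{\pm1\}$.

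We use the correspondence for $\U(V)$, normalized as in \cite[\S2]{GI16}, and restrict its labels to $S_\phi$. Rescaling the form on $V$ changes a label at most by $s\mapsto\det s$, so $\sigma(\phi,\eta)$ does not depend on $V$. A tempered $\sigma(\phi,\eta)$ is generic exactly when $\eta=1$. The representation $\sigma^c\simeq\sigma^\vee$ has parameter $M^\vee$ and the same character as $\sigma$.

Let $B'=T'U'$ be the Borel subgroup, with $T'\simeq K^\times$ as in \cite[\S3.2]{AHRR}, and let $I(\chi)=i_{B'}^{\PU_3}\chi$. Call $\chi$ \emph{positive} if $\chi=\chi_0|\ |_K^t$ with $\chi_0$ unitary and $t>0$. The Langlands quotient $J(\chi)$ then has parameter $\chi\oplus\chi^c\chi^{-1}\oplus(\chi^c)^{-1}$. By \cite[\S12.2]{Rog90}, for positive $\chi$ the representation $I(\chi)$ is reducible in exactly two cases:
\begin{itemize}
\item[(a)] $t=1/2$ and $\chi_0|_{F^\times}=\omega$;
\item[(b)] $t=1$, $\chi_0|_{F^\times}=1$ and $\chi_0^3=1$.
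\end{itemize}
It then has length two. Its subrepresentation $\delta(\chi)$ is a generic discrete series, with parameter $\chi_0S_2\oplus\chi_0^{-2}$ in case (a) and $\chi_0S_3$ in case (b). All other discrete series are supercuspidal. Note that $J(|\ |_K)=\one$.

\subsection{The group $G_2$}\label{ss:G}
Write $G=\mathrm{Aut}(\OO)$, with $\OO$ the split octonion algebra. Let $\alpha$ and $\beta$ be the short and long simple roots. Let $Q_1=L_1U_1$ and $Q_2=L_2U_2$ be the three-step and Heisenberg parabolic subgroups. We identify $L_1$ with $\GL_2$ so that the diagonal entries are $\alpha+\beta$ and $\alpha$. Put $U_1(3)=U_{3\alpha+\beta}U_{3\alpha+2\beta}$ and $U_1(2)=U_{2\alpha+\beta}U_1(3)$. If $\tau(\chi)$ is the representation of $\GL_2(F)$ with parameter $\Ind\chi$, then $I_G(\chi)=i_{Q_1}^G\tau(\chi)$.

Let $\Pi'$ be the minimal representation of split $E_7$. It defines big and small theta lifts $\Theta'$ and $\theta'$ from $G$ to $\PGSp_6$. By \cite[Theorem 1.2]{GS23a}, $\Theta'(\pi)$ has finite length and $\theta'(\pi)$ is irreducible or zero.

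For an L-parameter $\varphi$ of $G$, let $\Lambda=\Lambda_\varphi$ be the associated seven-dimensional representation. Define $Z_\varphi\subset G_2(\C)$ and $S_\varphi$ as above. Let $\lambda_\varphi$ be the representation $w\mapsto\Lambda(w,\diag(|w|^{1/2},|w|^{-1/2}))$ of $W_F$. We use the following properties of the correspondence of \cite{GS23b}.
\begin{itemize}
\item[(G1)] $\Lambda$ determines $\varphi$. If $\pi$ has parameter $\varphi$ and $\theta'(\pi)\ne0$, then the constituents of $\theta'(\pi)|_{\Sp_6}$ have parameter $\Lambda$.
\item[(G2)] Non-supercuspidal representations have the parameters listed in \cite[\S3.5]{GS23a}. By that list, $\lambda_\varphi$ is given by the parameter of the cuspidal support. Moreover, a non-supercuspidal discrete series has $\varphi|_{\SL_2(\C)}\ne1$, and it is generic if $\one\not\subset\Lambda$.
\item[(G3)] A tempered packet has a unique generic member, namely $\pi(\varphi,1)$. If $\varphi$ is tempered and not discrete, then $|S_\varphi|\le2$.
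\item[(G4)] Suppose that $\varphi$ is discrete and $\one\not\subset\Lambda$. Then $\Lambda$ is a sum of distinct irreducible orthogonal representations, so $S_\varphi$ is an elementary abelian $2$-group. Each $\pi=\pi(\varphi,\rho)$ has $\theta'(\pi)\ne0$. The character $\rho$, which is defined through the packets of \cite{Xu18}, is the restriction to $S_\varphi$ of Arthur's label of any constituent of $\theta'(\pi)|_{\Sp_6}$.
\end{itemize}
The centralizer of an involution of $G_2(\C)$ is $\SO_4(\C)$. Hence $\Lambda^s$ has dimension four and trivial determinant for every involution $s\in Z_\varphi$. In particular, the Whittaker datum of $\Sp_6$ plays no role in (G4). The parameters excluded in \cite{GS23b} for $p=3$ do not contain $\omega$, so they will not occur.

\begin{lemma}\label{IG}
Let $\chi$ be positive with $I(\chi)$ reducible. The generic constituent $\delta_G(\chi)$ of $I_G(\chi)$ is a subrepresentation, and its Aubert dual is the Langlands quotient. The length of $I_G(\chi)$ is four if $\chi=|\ |_K$, and two otherwise.
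\end{lemma}
\begin{proof}
We use the composition series of \cite{Mui97}, recalled in \cite[Propositions 3.1 and 3.2]{GS23a}. They give the result directly if $\tau(\chi)$ is supercuspidal.

In case (a) with $\chi_0=\mu\circ\mathrm N_{K/F}$, the character $\mu$ has order four. By the proof of \cite[Proposition 6.4]{AHRR}, $I_G(\chi)$ has subrepresentation $i_{Q_2}^G(\St\otimes\mu)$ and quotient $i_{Q_2}^G(\mu\circ\det)$. Both are irreducible.

For $\chi=|\ |_K$, the representation $I_G(\chi)$ is induced from the character $(\omega|\ |,|\ |)$ of the torus of $L_1$. The intertwining operator for $\alpha$ is an isomorphism, and it changes this character to $(\omega|\ |,\omega)$. Put $\mu=\omega|\ |^{1/2}$. Then $I_G(\chi)$ has subrepresentation $i_{Q_1}^G(\St\otimes\mu)\supset\delta_G(\chi)$ and quotient $i_{Q_1}^G(\mu\circ\det)$, each of length two. Since $\delta_G(\chi)$ also occurs in $i_{Q_2}^G(\St\otimes\mu)$, its dual occurs in $i_{Q_j}^G(\mu\circ\det)$ for $j=1,2$. The Langlands quotient is the only common constituent.
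\end{proof}

\subsection{Component groups}\label{ss:S}
Let $\varphi=\iota\phi$, so that $\Lambda=\Ind M\oplus\omega$. If $M=\one\oplus M_2$, put $s_0=1\oplus-1_{M_2}\in Z_\phi$.

\begin{lemma}\label{comp}
\begin{enumerate}
\item If $\one\not\subset M$, then $S_\phi\to S_\varphi$ is injective. Its image has index two if $M\simeq M^\vee$, and index one otherwise.
\item If $\one\subset M$, then $\varphi$ is not discrete and $S_\varphi=S_\phi/\langle s_0\rangle$.
\item If $\phi$ is not tempered, both groups are trivial. If $|S_\varphi|>2$, then $\one\not\subset\Lambda$ and both packets consist of supercuspidal representations. In all cases $S_\varphi$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_0$ span the last summand of $\Lambda$. Its stabilizer in $G_2(\C)$ is $\SL_3(\C)$, and the stabilizer of $\{\pm v_0\}$ is ${}^L\PU_3$. The $\omega$-eigenspace of $\Lambda$ has dimension $m+1$, where $m$ is the multiplicity of $\one$ in $M$.

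If $m=0$, then $Z_\varphi\subset{}^L\PU_3$. It meets the other component exactly when $\phi$ is equivalent to its outer conjugate, that is, when $M\simeq M^\vee$. This proves (1).

If $m\ge2$, then $M$ is trivial. In this case $Z_\phi=\SO_3(\C)$ and $Z_\varphi=\SO_4(\C)$ are connected.

If $m=1$, the $\omega$-eigenspace is a nondegenerate plane, and it generates a quaternion subalgebra. The stabilizer of this subalgebra is $(\SL_2\times\SL_2)/\mu_2$, where the first factor acts on it by conjugation and the second acts trivially. Let $T$ be the torus of the first factor that rotates the plane. The image of $\varphi$ lies in $T\cdot\SL_2$, so $T\subset Z_\varphi$. The group $Z_\varphi$ preserves the plane, so it normalizes $T$. Now $T$ is transitive on the vectors of the plane having the norm of $v_0$, with stabilizer $\{1,s_0\}$. Hence $Z_\varphi/T=Z_\phi/\langle s_0\rangle$, which proves (2).

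If $\phi$ is not tempered, then $Z_\phi=\C^\times$, and $M\simeq M^\vee$ forces $\one\subset M$. So both groups are trivial. If $|S_\varphi|>2$, then $\varphi$ is discrete by (G3). Hence $\phi$ is discrete and $\one\not\subset M$. By (1), the parameters of the $\delta(\chi)$ have $|S_\varphi|\le2$, so $\phi$ is trivial on $\SL_2(\C)$. We conclude by (G2) and (G4).
\end{proof}

We write $n(\eta)\in\{0,1,2\}$ for the number of characters $\rho$ of $S_\varphi$ with $\rho\circ\iota=\eta$.

\section{The exceptional theta correspondence}\label{s:theta}

Section~\ref{ss:BS} states the results of \cite{BS} that we need. Sections~\ref{ss:FC} and \ref{ss:FJ} describe the Fourier coefficients and the Fourier--Jacobi module of $\Pi$.

\subsection{Howe duality and the Jacquet module}\label{ss:BS}
Let $J$ be the Jordan algebra of self-adjoint endomorphisms of $V$. Let $\tilde\U(V)$ be the group of linear or antilinear isometries of $V$. Then
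\[
G'=\mathrm{Aut}(J)=\tilde\U(V)/K^1\simeq\PU_3\rtimes\Z/2\Z,
\]
and $G\times G'$ acts on $\Pi$. Let $\sgn$ be the nontrivial character of $G'/\PU_3$. An irreducible $\sigma$ lies under two irreducible representations $\tilde\sigma$ of $G'$ if $\sigma\simeq\sigma^c$, and under one otherwise. The representation $\Theta_0(\sigma)$ is the direct sum of their big theta lifts $\Theta(\tilde\sigma)$.

\begin{theorem}[{\cite[Theorem 4.1, Proposition 4.3, Remark 4.4, Corollary 4.6]{BS}}]\label{BS}
Let $\tilde\sigma$ be an irreducible representation of $G'$ lying over $\sigma$.
\begin{enumerate}
\item $\Theta(\tilde\sigma)$ has finite length. If it is nonzero, its cosocle $\theta(\tilde\sigma)$ is irreducible and determines $\tilde\sigma$.
\item If $\sigma$ is tempered, so is $\theta(\tilde\sigma)$. If $\Theta(\tilde\sigma)$ has a generic subquotient, then $\sigma$ is generic.
\item For positive $\chi$, the representation $\Theta_0(J(\chi))$ is a nonzero quotient of $I_G(\chi)$.
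\end{enumerate}
\end{theorem}

We note two consequences. First, $\Theta(\tilde\sigma)$ is indecomposable, so all its subquotients have the same cuspidal support. Second, if $\sigma$ is supercuspidal, then $\Theta(\tilde\sigma)\boxtimes\tilde\sigma$ is a direct summand of the unitarizable representation $\Pi$, so $\Theta(\tilde\sigma)=\theta(\tilde\sigma)$. Both remarks apply equally to $\Theta'(\pi)$.

\begin{proposition}[{\cite[\S2.3 and \S3]{BS}}]\label{Jac}
The normalized Jacquet module $R$ of $\Pi$ along $B'$ has a $G\times K^\times$-submodule $R_0$ with the following properties.
\begin{enumerate}
\item $R/R_0$ is a generalized eigenspace of $K^\times$ for the character $|\ |_K$.
\item $R_0$ is parabolically induced along $Q_1$ from the similitude Weil representation of $L_1\times K^\times$. The $\chi$-coinvariants of the latter are $\tau(\chi^{-1})$.
\end{enumerate}
\end{proposition}

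Here $R/R_0$ is the Jacquet module of $\Pi$ along the parabolic subgroup of type $D_4$, whose Levi factor has centre $T'$. The character in (1) can be read from the exponents in \cite[Proposition 8.4]{GS05}. The Weil representation in (2) is compactly induced from a subgroup that meets $K^\times$ in the compact group $K^1$. Its twists therefore have no higher $K^\times$-homology.

\subsection{Fourier coefficients}\label{ss:FC}
Characters of $U_2$ correspond to binary cubic forms, and their generic $L_2$-orbits correspond to \'etale cubic algebras. Below, $f$ is always a separable monic cubic polynomial, and $\psi_f$ is the associated character. Let $X_f\subset J$ be the set of elements with characteristic polynomial $f$.

Each $A\in J$ gives a point $(1,A,A^\#,\det A)$ of the minimal orbit. This point defines a character $\psi_A$ of the Heisenberg unipotent radical $\mathcal N$ of $E_6$, and $\Hom_{\mathcal N}(\Pi,\psi_A)$ is a line. One can choose generators $\ell_A$ so that $A\mapsto\ell_A(\Phi)$ is locally constant and induces an isomorphism of $G'$-modules
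\begin{equation}\label{FC}
\Pi_{U_2,\psi_f}\simeq C_c^\infty(X_f).
\end{equation}
See \cite{MS97}, \cite[\S6.3]{AHRR} and \cite[\S2.7]{BHLS}. We normalize the action of $G'$ so that no twist by $\sgn$ appears here. This does not affect the functors $\Theta_i$.

For $A\in X_f$ put $E=F[A]$. Then $V\simeq E\otimes K$, with form $\mathrm{Tr}_{E\otimes K/K}(axy^c)$ for some $a\in E^\times$. The stabilizer of $A$ in $\U(V)$ is $T_A=(E\otimes K)^1$. Its stabilizer in $\tilde\U(V)$ is $\tilde T_A=T_A\rtimes\langle c\rangle$. The $\U(V)$-orbits on $X_f$ are open. They correspond to the classes of $a$ modulo norms from $E\otimes K$ that give the discriminant of $V$.

\subsection{Fourier--Jacobi models}\label{ss:FJ}
For a quadratic space $Y$ and a symplectic space $W$, let $\Omega_{Y,W}$ be the Weil representation of $\mathrm O(Y)\times\Mp(W)$ attached to $\psi$. For $Y=\langle1\rangle$ we write $\Omega_\psi$, and we let the Heisenberg group $H(W)$ act as well.

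The \emph{parameter} of an irreducible genuine representation of $\Mp(W)$ is the L-parameter of its theta lift to $\SO(Y)$, where $\dim Y=\dim W+1$ and $Y\oplus\langle1\rangle$ has trivial discriminant. If instead $Y\oplus\langle1\rangle$ has discriminant character $\omega$, the theta lift twists parameters by $\omega$. The correspondence respects temperedness and unitary induction. For these facts see \cite{GS12}.

Let $\mathcal J=\SL_2\ltimes U_1\subset Q_1$. Then $\mathcal J/U_1(3)\simeq\Sp(\Gamma)\ltimes H(\Gamma)$ for a symplectic plane $\Gamma$.

\begin{definition}
A representation $X$ of $G$ has a \emph{Fourier--Jacobi model with parameter $N$} if $\Hom_{\mathcal J}(X,\xi\otimes\Omega_\psi)\ne0$ for some irreducible tempered genuine representation $\xi$ of $\Mp(\Gamma)$ with parameter $N$.
\end{definition}

Let $V_2\subset V$ be a nondegenerate plane, and let $G'_{V_2}\supset\U(V_2)$ be its stabilizer in $G'$. The self-adjoint endomorphisms of $V_2$, with the determinant form, make up a quadratic space $Q\oplus\langle1\rangle$, where $Q$ is the traceless part. Its discriminant character is $\omega$. The traceless skew-adjoint endomorphisms generate a quaternion algebra $B$ over $F$, which is split exactly when $V_2$ is. We have $\SO(Q)=B^\times/F^\times$, and the image of $\U(V_2)$ in this group is the kernel of $\omega\circ\mathrm{Nrd}$.

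By \cite[\S3.1.1]{BS} and \cite[\S\S5.1--5.3]{AHRR}, for a suitable scaling of $\Gamma$ we have
\begin{equation}\label{FJ}
\Pi_{U_1(2),\psi}\simeq\bigoplus_{V_2}\cind_{G'_{V_2}}^{G'}\bigl(\Omega_{Q,\Gamma}\otimes\Omega_\psi\bigr).
\end{equation}
The sum is over the split and the anisotropic plane. The fibre is an irreducible Heisenberg representation, and $\U(V_2)$ acts on it through $\SO(Q)$. Hence $G'_{V_2}$ acts through $\mathrm O(Q)$, up to a twist by $\sgn$ which will not matter.

\begin{lemma}\label{coef}
Let $X$ be a smooth representation of $G$.
\begin{enumerate}
\item If $X_{U_1(2),\psi}\ne0$, or if $X$ is generic, then $X_{U_2,\psi_f}\ne0$ for some $f$ with a root in $F$.
\item If $X$ is irreducible and nontrivial, then $X_{U_2,\psi_f}\ne0$ for some $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $X_{U_1(2),\psi}=\xi\otimes\Omega_\psi$ with $\xi$ genuine. Its $U_{\alpha+\beta}$-coinvariants are $\xi$, as a $U_\beta$-module. If $\xi\ne0$, then $U_\beta$ cannot act trivially on it, so $\xi$ has coinvariants for a nontrivial character of $U_\beta$. The resulting character of $U_2$ corresponds to a form $ax^3+bxy^2$ with $ab\ne0$.

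Now let $X$ be generic. Then $X_{C,\psi_\alpha}\ne0$, where $C=U_\alpha U_1(2)$ and $\psi_\alpha$ is a nontrivial character of $C/U_1(2)$. The groups $U_{\alpha+\beta}$, $U_{-\beta}$ and $U_\alpha$ act on this space as a Heisenberg group. So its $U_{-\beta}$-coinvariants are nonzero. A Weyl element carries $(-\beta,\alpha,3\alpha+\beta)$ to $(3\alpha+\beta,2\alpha+\beta,3\alpha+2\beta)$, whence $X_{U_1(2),\psi}\ne0$. This proves (1). The nongeneric case of (2) is \cite[Lemma 3.4]{GS23a}.
\end{proof}

\section{Lifts of local L-packets and A-packets}\label{s:main}

We prove Theorem~\ref{main}(1) in Section~\ref{ss:small}, using results from the later sections. The big and higher lifts are computed in Section~\ref{ss:big}, and A-packets are treated in Section~\ref{ss:A}.

\subsection{Small theta lifts}\label{ss:small}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The vanishing criterion follows from the formula and Lemma~\ref{comp}.

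If $\sigma=J(\chi)$, then $\theta_0(\sigma)$ is the Langlands quotient of $I_G(\chi)$. With $r=\Ind\chi$, its parameter is $r\oplus\Ad r\oplus r^\vee=\Ind M\oplus\omega$. Both component groups are trivial, so the formula holds.

Let $\phi$ be tempered and $\varphi=\iota\phi$. By Theorem~\ref{van}, at most $n(\eta)$ representations $\tilde\sigma$ over $\sigma(\phi,\eta)$ have a nonzero lift. It therefore suffices to show that each $\pi(\varphi,\rho)$ equals $\theta(\tilde\sigma)$ for some $\tilde\sigma$ over $\sigma(\phi,\rho\circ\iota)$. By Theorem~\ref{param}, $\theta(\tilde\sigma)$ lies in the packet of $\varphi$ whenever $\Theta(\tilde\sigma)$ has a Fourier--Jacobi model.

If $S_\varphi=1$, we conclude by Theorem~\ref{nonvan}(1).

Let $|S_\varphi|=2$, with nontrivial character $\rho$. Suppose first that $\rho\circ\iota=1$. Lemma~\ref{comp} gives $S_\phi=1$, $\one\not\subset M$ and $M\simeq M^\vee$. By Theorem~\ref{nonvan}(2), both extensions of $\sigma(\phi,1)$ lift into the packet, and their lifts are distinct by Theorem~\ref{BS}(1). Suppose next that $\rho\circ\iota\ne1$. Theorem~\ref{nonvan}(1) gives representations over $\sigma(\phi,1)$ and $\sigma(\phi,\rho\circ\iota)$ that lift into the packet. They are distinct, since only the first is generic. By Theorem~\ref{BS}, the second lifts to $\pi(\varphi,\rho)$ and the first to $\pi(\varphi,1)$.

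Finally let $|S_\varphi|>2$, so that both packets are supercuspidal. By Proposition~\ref{signs}(2), there is $N$ with $\epsilon(\Lambda^s\otimes N)=\rho(s)$ for all $s$. Proposition~\ref{model} gives $\tilde\sigma$ over $\sigma(\phi,\rho\circ\iota)$ such that $\Theta(\tilde\sigma)=\theta(\tilde\sigma)$ has a Fourier--Jacobi model with parameter $N$. By Theorem~\ref{label}, this lift is $\pi(\varphi,\rho)$.
\end{proof}

\subsection{Big and higher theta lifts}\label{ss:big}
The functors $\Theta_i$ are contravariant. They vanish for $i\ge2$, because $\PU_3$ acts properly on its tree. Thus $\Theta_0$ sends injections to surjections, and $\Theta_1$ sends surjections to injections.

\begin{lemma}\label{ps}
If $\chi\ne|\ |_K$, then $\Theta_0(I(\chi))\simeq I_G(\chi^{-1})$ and $\Theta_1(I(\chi))=0$.
\end{lemma}
\begin{proof}
Frobenius reciprocity gives $\Theta_i(I(\chi))=H_i(K^\times,R\otimes\chi^{-1})$. By Proposition~\ref{Jac}(1) we may replace $R$ by $R_0$. Parabolic induction is exact, so Proposition~\ref{Jac}(2) and the remark after it give the result.
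\end{proof}

\begin{lemma}\label{tori}
The space $\Theta_1(\one)_{U_2,\psi_f}$ is a line if $F[x]/(f)\simeq F\times K$, and is zero otherwise.
\end{lemma}
\begin{proof}
Twisted coinvariants are exact. By \eqref{FC} and Shapiro's lemma, the space is the sum of the groups $H_1(T_A/K^1,\C)$ over the orbits in $X_f$. The torus $T_A$ is compact unless $E\simeq F\times K$. In that case $E^\times$ modulo norms has order two and is detected by the discriminant, so there is one orbit. For this orbit $T_A/K^1\simeq K^\times$, whose first homology is a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)--(4)]
If $\sigma$ is supercuspidal, then $\Theta_0(\sigma)$ is semisimple by Section~\ref{ss:BS}, and $\Theta_1(\sigma)=0$ because $\sigma$ is injective. Every other $\sigma\ne\one$ is a quotient of some $I(\chi)$ with $\chi\ne|\ |_K$. Hence $\Theta_1(\sigma)=0$ by Lemma~\ref{ps}.

If $\sigma\subset I(\chi)$ with $\chi$ unitary, then $\Theta_0(\sigma)$ is a quotient of the unitary representation $I_G(\chi^{-1})$, so it is semisimple. If $\chi$ is positive and $I(\chi)$ is irreducible, then $I(\chi)\simeq I((\chi^c)^{-1})$. Its lift is $I_G(\chi^c)=I_G(\chi)$.

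It remains to treat $J(\chi)$ and $\delta(\chi)$ when $\chi$ is positive and $I(\chi)$ is reducible. The sequence $0\to J(\chi)\to I((\chi^c)^{-1})\to\delta(\chi)\to0$ gives an exact sequence
\begin{equation}\label{les}
0\to\Theta_1(J(\chi))\to\Theta_0(\delta(\chi))\to I_G(\chi)\to\Theta_0(J(\chi))\to0.
\end{equation}
Suppose that $\chi\ne|\ |_K$. The first term vanishes, and both $\Theta_0$ terms are nonzero by part (1). Since $I_G(\chi)$ has length two, they are $\delta_G(\chi)$ and the Langlands quotient.

Now let $\chi=|\ |_K$. Then $\delta(\chi)$ has $M=S_3$, and $\Lambda=S_3\oplus\omega S_3\oplus\omega$. Part (1) gives $\Theta_0(\delta(\chi))=X^+\oplus X^-$, where the cosocle of $X^+$ is the generic member of the packet and that of $X^-$ is the other member $\kappa$. By (G2), $\kappa$ is supercuspidal. Hence $X^-=\kappa$, and $\kappa\subset\Theta_1(\one)$ by \eqref{les}.

By Lemmas~\ref{tori} and \ref{coef}(2), every irreducible subquotient of $\Theta_1(\one)/\kappa$ is trivial. But $\Theta_1(\one)/\kappa$ embeds in $X^+$, whose cuspidal support is not that of the trivial representation, since $\omega\subset\lambda_\varphi$. Therefore $\Theta_1(\one)=\kappa$, and $X^+$ embeds in $I_G(\chi)$.

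The cosocle of $X^+$ is generic, so it is $\delta_G(\chi)$. This constituent occurs once in $I_G(\chi)$, and it occurs as a subrepresentation by Lemma~\ref{IG}. That subrepresentation must then lie in $X^+$ and map onto its cosocle. So $X^+=\delta_G(\chi)$. Finally, \eqref{les} gives $\Theta_0(\one)=I_G(\chi)/\delta_G(\chi)$, which has length three.
\end{proof}

\subsection{A-packets}\label{ss:A}
The packet of a tempered A-parameter is an L-packet. A nontempered A-parameter $\Psi$ of $\PU_3$ is trivial on the factor $\SL_2(\C)$ of $WD_F$, for reasons of dimension. Exchanging the two factors $\SL_2(\C)$ turns it into the L-parameter $\phi$ of some $\delta(\chi)$, and does not change the component groups.

\begin{definition}
For such $\Psi$, let $\sigma(\Psi,\eta)$ and $\pi(\iota\Psi,\rho)$ be the Aubert duals of $\sigma(\phi,\eta)$ and $\pi(\iota\phi,\rho)$.
\end{definition}

For $\PU_3$ this gives the packets of \cite{Rog90}: the Howe--Piatetski-Shapiro packet in case (a), and a single character in case (b). For $G$ it gives the packets of \cite{Tak26b}.

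\begin{proof}[Proof of Corollary~\ref{corA}]
For tempered $\Psi$, use Theorem~\ref{main}(1) and (4). Let $\Psi$ be nontempered.

If $\eta\ne1$, then $\sigma(\phi,\eta)$ is supercuspidal. By Lemma~\ref{comp} and (G2), so is every $\pi(\iota\phi,\rho)$ with $\rho\circ\iota=\eta$. Aubert duality fixes these representations, so Theorem~\ref{main} applies.

If $\eta=1$, then $\sigma(\Psi,1)=J(\chi)$. By Lemma~\ref{IG}, its small theta lift is the dual of $\delta_G(\chi)=\pi(\iota\phi,1)$. By Lemma~\ref{comp}, there is a second character $\rho$ with $\rho\circ\iota=1$ only when $M=S_3$. In that case $J(\chi)=\one$ and $\pi(\iota\Psi,\rho)=\kappa=\Theta_1(\one)$.
\end{proof}

\section{Non-vanishing of theta lifts}\label{s:nonvan}

In this section $\phi$ is tempered, $\varphi=\iota\phi$, and $N$ denotes a tempered L-parameter of $\PGL_2(F)$. Section~\ref{ss:crit} produces Fourier--Jacobi models from root numbers. Section~\ref{ss:signs} shows that the required root numbers occur, and Section~\ref{ss:ext} draws the conclusion.

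\subsection{A criterion in terms of root numbers}\label{ss:crit}
Let $\psi^K$ be a nontrivial character of $K/F$. For a conjugate-orthogonal representation $M'$, inductivity gives
\[
e(M',N):=\epsilon(\tfrac12,M'\otimes N|_{WD_K},\psi^K)=\omega(-1)^{\dim M'}\epsilon(\Ind M'\otimes N).
\]
The Gan--Gross--Prasad character of $S_\phi$ is therefore given on involutions by
\[
\eta_N(s)=e(M^s,N)=\epsilon(\Lambda^s\otimes N).
\]
Neither $e(M',N)$ nor $\eta_N$ changes when $N$ is twisted by $\omega$.

We shall also use two standard values. Let $X$ be a tempered orthogonal representation of $WD_F$ of even dimension, containing $\one$ with multiplicity $m$. Then
\begin{equation}\label{values}
\epsilon(X\otimes(\one\oplus\one))=\det X(-1),\qquad\epsilon(X\otimes S_2)=(-1)^m\det X(-1).
\end{equation}

\begin{proposition}\label{model}
For every $N$ there is $\tilde\sigma$ over $\sigma=\sigma(\phi,\eta_N)$ such that $\Theta(\tilde\sigma)$ has a Fourier--Jacobi model with parameter $N$.
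\end{proposition}
\begin{proof}
Take $V_2$ split if $e(M,N)=1$, and anisotropic otherwise. By the Gan--Gross--Prasad theorem for unitary groups \cite{BP15}, some member of the packet of $\U(V_2)$ with parameter $N|_{WD_K}$ pairs nontrivially with $\sigma^\vee$. This packet consists of the constituents of the pullback of $\tau$, where $\tau$ is the representation of $\SO(Q)=B^\times/F^\times$ with parameter $N\otimes\omega$. Thus $\Hom_{\U(V_2)}(\tau\otimes\sigma^\vee,\C)\ne0$.

Exactly one extension $\tilde\tau$ of $\tau$ to $\mathrm O(Q)$ has a nonzero theta lift $\xi$ to $\Mp(\Gamma)$, and $\xi$ has parameter $N$. Let $G'_{V_2}$ act on $\tilde\tau$ as in \eqref{FJ}. By Frobenius reciprocity, there is $\tilde\sigma$ over $\sigma$ with
\begin{equation}\label{pair}
\Hom_{G'_{V_2}}(\tilde\tau\otimes\tilde\sigma^\vee,\C)\ne0.
\end{equation}
Together with \eqref{FJ}, this gives a nonzero $\mathcal J\times G'$-map $\Pi\to(\xi\otimes\Omega_\psi)\boxtimes\tilde\sigma$.
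\end{proof}

\subsection{Prescribing root numbers}\label{ss:signs}

\begin{lemma}\label{three}
Let $K'/F$ be a quadratic field extension. Let $\mu_1,\mu_2,\mu_3$ be characters of $T=K'^\times/F^\times$ with $\mu_1\notin\{\mu_2^{\pm1},\mu_3^{\pm1}\}$. Then there is a discrete parameter $N$ such that
\[
-\epsilon(\Ind\mu_1\otimes N)=\epsilon(\Ind\mu_2\otimes N)=\epsilon(\Ind\mu_3\otimes N).
\]
\end{lemma}
\begin{proof}
Embed $T$ in the compact group $\mathcal G=D^\times/F^\times$, where $D$ is the quaternion division algebra. Give both groups volume one. For an irreducible representation $\tau$ of $\mathcal G$ with parameter $N$, let $m_i(\tau)$ be the multiplicity of $\mu_i$ in $\tau|_T$. By \cite{Tun83,Sai93}, we have $m_i(\tau)\in\{0,1\}$ and
\[
\epsilon(\Ind\mu_i\otimes N)=(-1)^{m_i(\tau)}\omega_{K'/F}(-1).
\]
So the number of suitable $N$ is $n=\sum_\tau(m_1(\tau)-m_2(\tau))(m_1(\tau)-m_3(\tau))$.

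Put $f_i=\mu_i+\mu_i^{-1}$ and $\Delta(t)=|1-t/\bar t|_{K'}$. For a class function $h$ supported on the conjugates of $T$, Weyl's formula reads $\int_{\mathcal G}h=C\int_Th\Delta$, with $C>0$. For $j=2,3$, let $h_j$ be the class function that equals $(f_1-f_j)/(2C\Delta)$ on $T\smallsetminus\{1\}$ and vanishes off the conjugates of this set. It is well defined, because an element $t$ is conjugate to no element of $T$ other than $t^{\pm1}$. It is bounded, because $f_1-f_j$ vanishes near $1$. Its inner product with the character of $\tau$ is $m_1(\tau)-m_j(\tau)$. Parseval's identity gives
\[
4Cn=\int_T\frac{(f_1-f_2)(f_1-f_3)}{\Delta}=\int_0^\infty\Bigl(\int_{T_r}(f_1-f_2)(f_1-f_3)\Bigr)dr,
\]
where $T_r=\{t:\Delta(t)<1/r\}$.

Each $T_r$ is an open subgroup, so the restrictions of the $f_i$ to it are pairwise equal or orthogonal. The inner integral is zero if $f_1$ agrees with $f_2$ or $f_3$ on $T_r$. Otherwise it equals $\int_{T_r}(f_1^2+f_2f_3)>0$. The second case holds for small $r$, when $T_r=T$. Hence $n>0$.
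\end{proof}

\begin{proposition}\label{signs}
\begin{enumerate}
\item If $n(\eta)>0$, then $\eta=\eta_N$ for some $N$.
\item If $|S_\varphi|>2$, then every character $\rho$ of $S_\varphi$ has the form $s\mapsto\epsilon(\Lambda^s\otimes N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{values}, the trivial character is obtained from $N=\one\oplus\one$. So let $\eta$ and $\rho$ be nontrivial.

(1) Since $S_\phi\ne1$, the representation $M$ is reducible and its irreducible summands are conjugate-orthogonal.

Suppose that $M=\mu_1\oplus\mu_2\oplus\mu_3$. The diagonal involutions generate $S_\phi$. After renumbering, $\eta(\diag(a_1,a_2,a_3))=a_1$ on them. Consider $s=\diag(-1,-1,1)$. If $\mu_1=\mu_2$, then $s$ is trivial in $S_\phi$. If $\mu_1=\mu_2^{-1}$, then $\mu_3=\one$ and $s=s_0$. Since $n(\eta)>0$, either case contradicts $\eta(s)=-1$. The same argument applies to $\mu_3$, so Lemma~\ref{three} gives $N$.

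Suppose that $M=\mu\oplus M_2$ with $M_2$ irreducible. Then $S_\phi$ is generated by $s=1\oplus-1$, and $n(\eta)>0$ forces $\mu\ne\one$. So $\varphi$ is as in (G4). As $\det\Lambda^s=1$, we can write $\Lambda^s=r_1\otimes r_2$ with $\dim r_i=2$ and $\det r_1\det r_2=1$. Each $r_i$ is irreducible, because $\Lambda^s$ has no isotropic subrepresentation. Let $\tau_i$ be the representation of $D^\times$ with parameter $r_i$, and let $N$ be the parameter of a constituent of $\tau_1\otimes\tau_2$. Prasad's theorem on trilinear forms \cite{Pra90,Pra07} gives $\epsilon(r_1\otimes r_2\otimes N)=-1$.

(2) Involutions have trace $-1$ on $\Lambda$. So $\Lambda\oplus\C$ is a multiple of the regular representation of $S_\varphi$. Hence $|S_\varphi|\in\{4,8\}$, and each nontrivial character $\rho'$ has an eigenspace $\Lambda_{\rho'}$ of dimension $8/|S_\varphi|$. These eigenspaces are pairwise non-isomorphic representations of $W_F$.

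If $|S_\varphi|=8$, take $N=\Lambda_\rho\otimes S_2$ and apply \eqref{values} to $X=\Lambda^s\otimes\Lambda_\rho$.

If $|S_\varphi|=4$, the three planes $\Lambda_{\rho'}$ have the same determinant, because $\det\Lambda^s=1$. It equals the character on the remaining line, which is nontrivial. So the planes are induced from characters of $K'^\times/F^\times$ for a single field $K'$. Apply Lemma~\ref{three} with $\Ind\mu_1=\Lambda_\rho$.
\end{proof}

\subsection{The non-vanishing theorem}\label{ss:ext}

\begin{theorem}\label{nonvan}
\begin{enumerate}
\item If $n(\eta)>0$, then $\Theta(\tilde\sigma)$ has a Fourier--Jacobi model for some $\tilde\sigma$ over $\sigma(\phi,\eta)$.
\item If $S_\phi=1$, $\one\not\subset M$ and $M\simeq M^\vee$, then this holds for both extensions of $\sigma(\phi,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Propositions~\ref{model} and \ref{signs}.

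For (2), \eqref{values} gives $e(M,S_2)=1$. So \eqref{pair} holds for some $\tilde\sigma$, with $V_2$ split and $\tau=\St$. Put $\tau'=\St\otimes\omega$. For split $Q$, the element $-1\in\mathrm O(Q)$ acts by the root number on the extension that has a theta lift \cite[Theorem 1.4]{GS12}. Thus $\tilde\tau'=\tilde\tau\otimes\nu$, where $\nu=\omega\circ\mathrm{Nrd}$ on $\SO(Q)$ and
\[
\nu(-1)=\epsilon(S_2)\epsilon(\omega S_2)=-\omega(-1).
\]
The character $\nu$ is trivial on $\U(V_2)$. Choose a basis of $V_2$ with Gram matrix $\diag(1,-1)$. Conjugation of coordinates acts on $Q$ as $-\Ad(j)$, where $j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in B$ has reduced norm $-1$. So $\nu$ takes the value $-1$ on it, and $\nu$ pulls back to $\sgn$. Hence \eqref{pair} also holds for $\tilde\tau'$ and $\tilde\sigma\otimes\sgn$.
\end{proof}

\section{Vanishing of theta lifts}\label{s:van}

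In this section we bound the number of nonzero lifts. When $\one\subset M$, the representation $\sigma$ is a classical theta lift from a plane, and this restricts its toric periods.

\begin{theorem}\label{van}
Let $\sigma=\sigma(\phi,\eta)$ be tempered. At most $n(\eta)$ irreducible representations $\tilde\sigma$ over $\sigma$ satisfy $\Theta(\tilde\sigma)\ne0$.
\end{theorem}
\begin{proof}
If $\one\not\subset M$, this follows from Lemma~\ref{comp}(1), since $\sigma\simeq\sigma^c$ implies $M\simeq M^\vee$. So let $M=\one\oplus M_2$.

A nonzero $\theta(\tilde\sigma)$ is tempered, hence nontrivial. By Lemma~\ref{coef}(2) and \eqref{FC},
\begin{equation}\label{period}
\Theta(\tilde\sigma)\ne0\ \Longrightarrow\ \Hom_{\tilde T_A}(\tilde\sigma^\vee,\C)\ne0\ \text{ for some $f$ and some }A\in X_f.
\end{equation}
Let $W$ be the skew-Hermitian plane that is split if $\eta(s_0)=1$ and anisotropic otherwise. Let $\Omega$ be the Weil representation of $\U(V)\times\U(W)$, with the splitting over $\U(V)$ given by the trivial character. By \cite[Theorem 4.4 and (P2)]{GI16}, the packet of $\one\oplus M_2$ consists of theta lifts from the two planes, and the value of the label at $s_0$ is the sign of the plane. Hence $\sigma^\vee$ is a quotient of $\Omega$. For $A\in X_f$, write $E=F[A]=\prod E_i$ as a product of fields.

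Suppose that $\eta(s_0)=-1$, so that $n(\eta)=0$. Choose a factor $E_1$ of odd degree. Then $K_1=E_1\otimes K$ is a field, and $W\otimes_FE_1$ is anisotropic. The restriction of $\Omega$ to $K_1^1\subset T_A$ is a multiple of the Weil representation of the pair $(K_1^1,\U(W\otimes_FE_1))$ over $E_1$. The splitting is again given by the trivial character, because after doubling both splittings are characterized by the linear action of the Siegel Levi subgroup.

The trivial character of $K_1^1$ occurs in dimension $0$ in the split tower. By the conservation relation \cite{SZ15}, it first occurs in the other tower in dimension $4$. So $\Omega$ has no $T_A$-invariant functional. By \eqref{period}, all lifts vanish.

Suppose that $\eta(s_0)=1$, so that $n(\eta)=1$. We may assume that $\sigma\simeq\sigma^c$. Now $\Omega=C_c^\infty(V)$, with $\U(V)$ acting by translation, and this action extends to $\tilde\U(V)$. So $\tilde\sigma^\vee$ is a quotient of $C_c^\infty(V)$ for one extension $\tilde\sigma$ of $\sigma$.

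We have $V=\bigoplus_iE_i\otimes K$, and $T_A$ is the product of the special orthogonal groups of the quadratic planes $E_i\otimes K$ over $E_i$. On a quadratic plane, every distribution invariant under $\SO_2$ is invariant under $\mathrm O_2$. Indeed, the determinant character first occurs with $\Sp_4$, again by \cite{SZ15}. Thus every $T_A$-invariant functional on $\tilde\sigma^\vee$ is $\tilde T_A$-invariant. It follows that $\tilde\sigma^\vee\otimes\sgn$ has no $\tilde T_A$-invariant functional for any $A$. By \eqref{period}, $\Theta(\tilde\sigma\otimes\sgn)=0$.
\end{proof}

\section{Parameters of theta lifts}\label{s:param}

It remains to identify the lifts that have a Fourier--Jacobi model. Section~\ref{ss:glob} contains two global lemmas. We use them in Section~\ref{ss:par} to find the L-parameter. In Section~\ref{ss:lab} we find the character of the component group.

\subsection{Global theta lifts}\label{ss:glob}
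Choose a totally real field $k$, a CM extension $k'/k$ and a place $v$ with $k_v=F$ and $k'_v=K$. Let $\A$ be the ad\`ele ring of $k$. We globalize $V$, $J$ and $\PU_3$ by the standard definite form on $k'^3$. Thus $[\PU_3]$ is compact, where $[\ ]$ denotes the automorphic quotient. The group $G$ remains split. Let $\vartheta$ and $\vartheta'$ be the automorphic realizations of the minimal representations of $E_6$ and $E_7$; see \cite[\S2.8]{BHLS} and \cite{GRS97}.

Fix a finite place $v'$ that splits in $k'$, and a supercuspidal representation $\sigma_0$ of $\PGL_3(k_{v'})$ that is not self-dual. Its theta lift $\pi_0$ to $G(k_{v'})$ is generic and supercuspidal \cite{GS04,GS23a}.

The next lemma is a variant of the non-vanishing criterion in \cite[\S6]{CLR}. We include a proof.

\begin{lemma}\label{toSp}
Let $\dot\pi$ be a cuspidal representation of $G(\A)$ with a nonzero $\psi_f$-coefficient, where $f$ has a root in $k$. Then the global theta lift of $\dot\pi$ to $\PGSp_6$ is nonzero.
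\end{lemma}
\begin{proof}
Write $k[x]/(f)=k\times k''$, and choose $x\in\OO$ generating a copy of $k''$. The stabilizer of $x$ is the special unitary group of $k''^\perp$. Choose an isotropic $y\in k''^\perp$ with $k''y$ free. The stabilizer $U_0$ of $(x,y)$ is a maximal unipotent subgroup of this unitary group.

Multiplication vanishes on the plane $k''y$, so we may take $U_2$ to be its pointwise stabilizer. Then $U_0\subset U_2$, and over $\bar k$ the group $U_0$ is generated by the three long root subgroups of $U_2$. The characters of $[U_2]$ trivial on $U_0$ correspond to the cubic forms divisible by the norm form of $k''$. One of them is conjugate to $\psi_f$. Hence the $U_0$-period of some $h\in\dot\pi$ is nonzero at the identity.

The group $E_7$ has a parabolic subgroup with abelian radical $\mathcal N'=H_3(\OO)$, on which $G$ acts entrywise. The nonconstant Fourier coefficients $\vartheta'(\Phi)_X$ are indexed by the elements $X$ of rank one. These form one orbit under the Levi subgroup, so no coefficient vanishes identically. Let $X_0=uu^*$, where $u$ is the column $(1,x,y)$. Its stabilizer in $G$ is $U_0$. The function $\vartheta'(\Phi)_{X_0}$ is left invariant under $U_0(k)$, and under $U_0(\A_{\mathrm{fin}})$ by \cite[Theorem 1.1]{MS97}. By density it is invariant under $U_0(\A)$. Choose $\Phi$ with $\vartheta'(\Phi)_{X_0}(1)\ne0$.

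Consider the measure on $H_3(\OO)(\A)$ given by
\[
\mu(b)=\int_{[G]}\sum_Xb(g^{-1}X)\,\vartheta'(\Phi)_X(g)\,\overline{h(g)}\,dg.
\]
It is finite, since $\sum_X|\vartheta'(\Phi)_X|$ has moderate growth and $h$ decreases rapidly. Its Fourier transform at $n\in\mathcal N'(\A)$ is $\int_{[G]}\vartheta'(n\Phi)\bar h$. So if the theta lift vanishes, then $\mu=0$.

Since $H^1(k,U_0)=1$, the rational points of $G(\A)X_0$ form the orbit $G(k)X_0$. The restriction of $\mu$ to the Borel set $G(\A)X_0$ therefore corresponds to the measure on $U_0(\A)\backslash G(\A)$ with density
\[
\vartheta'(\Phi)_{X_0}(g)\int_{[U_0]}\overline{h(ng)}\,dn.
\]
This density is continuous and nonzero at $g=1$. Hence $\mu\ne0$.
\end{proof}

\begin{lemma}\label{locglob}
Let $\dot\pi$ be as in Lemma~\ref{toSp}, and let $\dot\sigma$ be an automorphic representation of $\PU_3(\A)$ with $\dot\sigma_{v'}=\sigma_0$. Suppose that $\dot\pi_u\boxtimes\dot\sigma_u$ is a quotient of $\Pi_u$ at every finite place $u$. If $\dot\sigma_v$ has parameter $\phi$, then $\dot\pi_v$ has parameter $\iota\phi$.
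\end{lemma}
\begin{proof}
Let $\Xi$ be the base change of $\dot\sigma$ to $\GL_3(\A_{k'})$ \cite[Chapters 13--14]{Rog90}. Its components above $v'$ show that it is cuspidal and not Galois invariant. It is regular algebraic and conjugate self-dual, hence tempered at all finite places \cite[Theorem 1.2]{Car12}. Put $\Xi_7=\mathrm{AI}(\Xi)\boxplus\omega_{k'/k}$. The first summand is cuspidal on $\GL_6$.

At almost all $u$, the seven-dimensional parameter of $\dot\pi_u$ is that of $\Xi_7$. This follows from \cite[Corollary 9]{GS04} at split places and from Proposition~\ref{Jac} at inert places.

Let $\Sigma\ne0$ be the theta lift of $\dot\pi$ to $\PGSp_6$. It consists of automorphic forms, by the matching of infinitesimal characters \cite{Li99}. At a finite place $u$, its irreducible subquotients have the cuspidal support of $\theta'(\dot\pi_u)$. By (G1), their restrictions to $\Sp_6$ have the Satake parameters of $\Xi_7$ almost everywhere.

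If $\Sigma$ were not cuspidal, these parameters would come from a cuspidal representation of a proper Levi subgroup of $\Sp_6$. By \cite{Art13}, they would be those of an isobaric sum with all summands of degree at most five. This contradicts \cite{JS81}. So $\Sigma$ is cuspidal, and at $v$ it is a multiple of $\theta'(\dot\pi_v)$. Its restriction to $\Sp_6$ has global parameter $\Xi_7$. By \cite[Theorem 1.5.2]{Art13}, a constituent of $\theta'(\dot\pi_v)|_{\Sp_6}$ lies in the tempered packet of $\Xi_{7,v}$. We conclude by (G1).
\end{proof}

\subsection{The L-parameter}\label{ss:par}
Fix $w\in W_F$. If $\pi$ and $\sigma$ have parameters $\varphi$ and $\phi$, put
\[
z_w(\pi\boxtimes\sigma)=\operatorname{tr}\lambda_\varphi(w)-\operatorname{tr}\lambda_{\iota\phi}(w).
\]
By (G2) and Section~\ref{ss:PU}, this is a regular function of the cuspidal support. So it defines an element $z_w$ of the Bernstein centre of $G\times\PU_3$.

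\begin{proposition}\label{centre}
If $f$ has a root in $F$, then $z_w$ annihilates $\Pi_{U_2,\psi_f}$.
\end{proposition}
\begin{proof}
Suppose not. Then there are $\Phi_v\in z_w\Pi$ and $A_v\in X_f$ with $\ell_{A_v}(\Phi_v)\ne0$. By Lemma~\ref{coef}(1), there is likewise a vector $\Phi_{v'}\in\pi_0\boxtimes\sigma_0\subset\Pi_{v'}$ with $\ell_{A_{v'}}(\Phi_{v'})\ne0$, where $A_{v'}$ has a separable characteristic polynomial with a root in $k_{v'}$.

An element of $J$ with a simple rational eigenvalue $a$ has the form $ap+(1-p)A'(1-p)$, where $A'\in J$ and $p$ is the orthogonal projection onto an anisotropic vector. Approximate $a$, $A'$ and this vector at $v$ and $v'$. We obtain $A\in J(k)$ with $\ell_A(\Phi_v)\ell_A(\Phi_{v'})\ne0$, whose characteristic polynomial $\dot f$ is separable and has a root in $k$.

The nontrivial characters of $[\mathcal N]$ that occur in $\vartheta$ are those of the minimal orbit. The $\psi_A$-coefficient is thus a nonzero functional, and by local uniqueness it factors through $\ell_A$ at $v$ and $v'$. We can therefore complete $\Phi_v\otimes\Phi_{v'}$ to a vector $\Phi$ with $\vartheta(\Phi)_A(1)\ne0$.

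Let $u$ be a third finite place and $n\in\mathcal N(k_u)$. The $\psi_{\dot f}$-coefficient of $\vartheta(n\Phi)$ at the identity is
\[
\sum_{A'\in X_{\dot f}(k)}\psi_{A'}(n)\,\vartheta(\Phi)_{A'}(1).
\]
This is an absolutely convergent series of distinct unitary characters of $\mathcal N(k_u)$, with a nonzero term. So it is nonzero for some $n$. Replace $\Phi$ by $n\Phi$.

The restriction of $\vartheta(\Phi)$ to $[G]\times[\PU_3]$ is cuspidal, by the choice of $\Phi_{v'}$. It has uniform moderate growth, so it decreases rapidly with all its derivatives. Its expansion in irreducible cuspidal representations therefore converges locally uniformly. Some term, lying in $\dot\pi\boxtimes\dot\sigma$ say, has a nonzero $\psi_{\dot f}$-coefficient. This pair satisfies the hypotheses of Lemma~\ref{locglob}, so $z_w$ annihilates $\dot\pi_v\boxtimes\dot\sigma_v$. But the projection to that term is equivariant and nonzero on $\Phi_v\in z_w\Pi$. This is a contradiction.
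\end{proof}

\begin{theorem}\label{param}
Let $\tilde\sigma$ lie over a tempered representation $\sigma$ with parameter $\phi$. If $\Theta(\tilde\sigma)$ has a Fourier--Jacobi model, then $\theta(\tilde\sigma)$ has parameter $\iota\phi$.
\end{theorem}
\begin{proof}
By Lemma~\ref{coef}(1), some irreducible subquotient $\pi'$ of $\Theta(\tilde\sigma)$ has $\pi'_{U_2,\psi_f}\ne0$, where $f$ has a root in $F$. By exactness and Proposition~\ref{centre}, $z_w(\pi'\boxtimes\sigma)=0$ for all $w$.

Let $\varphi$ be the parameter of $\theta(\tilde\sigma)$. Since $\pi'$ and $\theta(\tilde\sigma)$ have the same cuspidal support, $\lambda_\varphi\simeq\lambda_{\iota\phi}$. Both parameters are tempered, and a tempered representation of $WD_F$ is determined by this semisimplification. So $\Lambda_\varphi\simeq\Lambda_{\iota\phi}$, and (G1) applies.
\end{proof}

\subsection{The character of the component group}\label{ss:lab}

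\begin{theorem}\label{label}
Let $\varphi$ be as in (G4), and let $\pi=\pi(\varphi,\rho)$ be supercuspidal. If $\pi$ has a Fourier--Jacobi model with parameter $N$, then $\rho(s)=\epsilon(\Lambda^s\otimes N)$ for all $s\in S_\varphi$.
\end{theorem}

Let $W_4$ be the orthogonal sum of $\Gamma$ and a hyperbolic plane. For a genuine character $\chi$ of the cover of $\GL_1$, write $\chi\rtimes\xi$ for the induced representation of $\Mp(W_4)$. Let $\OO_0$ be the space of octonions of trace zero. We first transfer the model to a classical Weil representation.

\begin{lemma}\label{transfer}
Let $\pi$ be supercuspidal with $\Hom_{\mathcal J}(\pi,\xi\otimes\Omega_\psi)\ne0$. For all but at most one $\chi$,
\[
\Hom_{G\times\Mp(W_4)}\bigl(\Omega_{\OO_0,W_4},\pi^\vee\boxtimes(\chi\rtimes\xi)\bigr)\ne0.
\]
\end{lemma}
\begin{proof}
Take the Jacquet module of $\Omega_{\OO_0,W_4}$ along the stabilizer of an isotropic line of $W_4$. Kudla's filtration \cite{Kud86} has two steps, and $\GL_1$ acts on the top step by one character. We choose $\chi$ different from it.

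The group $G$ is transitive on the isotropic lines $Fy\subset\OO_0$, with stabilizer $Q_1$. So the $\chi$-coinvariants of the Jacquet module are
\[
\mathcal I=\Ind_{Q_1}^G(\chi'\otimes\Omega_{Y,\Gamma}),\qquad Y=y^\perp/Fy,
\]
for some character $\chi'$ of $Q_1/\mathcal J$. We must show that $\pi^\vee\boxtimes\xi$ is a quotient of $\mathcal I$.

Write $Y=X\oplus\langle-1\rangle\oplus X^*$, where $X$ has weights $\alpha$ and $\alpha+\beta$. Then $Q_1/U_1(3)$ is the stabilizer of $X$ in $\SO(Y)$, and $L_1=\GL(X)$. In the mixed model, $\Omega_{Y,\Gamma}$ is the space of compactly supported smooth functions on $\Hom(X,\Gamma)$ with values in $\Omega_\psi^\vee$. The group $\SL(X)$ acts by translation. The group $U_1$ acts on the fibre at $T$ through the homomorphism $U_1\to H(\Gamma)$ induced by $T$.

We stratify by the rank of $T$. At $T=0$, the group $U_1$ acts trivially. If the kernel of $T$ is the line of weight $\alpha+\beta$, then $U_2=U_\beta U_{\alpha+\beta}U_1(2)$ fixes $T$ and acts trivially on its fibre. So the strata of rank $0$ and $1$ contribute representations of $G$ that are parabolically induced from $Q_1$ and $Q_2$. These have no supercuspidal part, and we may replace $\mathcal I$ by the contribution of the open stratum.

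The group $L_1$ acts simply transitively on the open stratum. Each of its points gives an isomorphism $\mathcal J/U_1(3)\simeq\Sp(\Gamma)\ltimes H(\Gamma)$ respecting Levi factors. All such isomorphisms are $L_1$-conjugate, so some point gives the one fixed in Section~\ref{ss:FJ}. The open stratum thus contributes $\cind_{\tilde{\mathcal J}}^{G\times\Mp(\Gamma)}\Omega_\psi^\vee$, where $\tilde{\mathcal J}=\Mp(\Gamma)\ltimes U_1$ is embedded diagonally. Its space of maps to $\pi^\vee\boxtimes\xi$ is $\Hom_{\tilde{\mathcal J}}(\pi\otimes\xi^\vee\otimes\Omega_\psi^\vee,\C)$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{label}]
A long root subgroup $Z'$ of $\Sp_6$ is a root subgroup of $E_7$. It is the centre of a Heisenberg radical of $E_7$, whose symplectic space is a half-spin representation of $\mathrm{Spin}_{12}$. Under $G\times\Sp(W_4)\subset\mathrm{Spin}_7\times\mathrm{Spin}_5$, this space is $\OO\otimes W_4$. The subspace $1\otimes W_4$ gives the Heisenberg radical of $\Sp_6$.

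By minimality \cite{GS05}, $\Pi'_{Z',\psi}$ is the irreducible Heisenberg representation. As $G\times\Sp(W_4)$ is perfect, it acts by the Weil representation. Thus
\[
\Pi'_{Z',\psi}\simeq\Omega_{\OO_0,W_4}\otimes\Omega_\psi.
\]
Apply Lemma~\ref{transfer} with $\chi$ unitary. For some irreducible summand $\xi'$ of $\chi\rtimes\xi$, we get
\[
\Hom_{\Sp(W_4)\ltimes H(W_4)}(\Theta'(\pi^\vee),\xi'\otimes\Omega_\psi)\ne0.
\]
The representation $\xi'$ is tempered, with parameter $N'=\mu\oplus N\oplus\mu^{-1}$ for a unitary character $\mu$.

Since $\pi$ is supercuspidal, $\Theta'(\pi^\vee)$ is irreducible. Complex conjugation identifies it with $\theta'(\pi)^\vee$. This has the same restriction to $\Sp_6$ as $\theta'(\pi)$, because contragredients on $\Sp_6$ are obtained by conjugating with a similitude. So a constituent $\Sigma$ of $\theta'(\pi)|_{\Sp_6}$ maps nontrivially to $\xi'\otimes\Omega_\psi$.

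We now apply the Gan--Gross--Prasad theorem for $\Sp_6\times\Mp_4$; see \cite{Ato18} and \cite[Theorem 19.1]{GGP12}. It involves the $\psi$-parameter of $\xi'^\vee$, which is $N'$ by our convention. On an involution $s$ with $\det\Lambda^s=1$, it states that the label of $\Sigma$ has the value $\epsilon(\Lambda^s\otimes N')$. The summand $\mu\oplus\mu^{-1}$ contributes $\det(\Lambda^s\otimes\mu)(-1)=1$. By (G4), $\rho(s)=\epsilon(\Lambda^s\otimes N)$.
\end{proof}

\end{document}
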